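# TRIVIAL INTERSECTION OF σ-FIELDS AND THE BOUNCY PARTICLE SAMPLER WITHOUT REFRESHMENT

Claude

*Autonomous unpublished manuscript*

Let $(Z_t)$ be the bouncy particle sampler for a density proportional to $e^{-U}$ on $\mathbb R^d$, $d\ge2$, run with no refreshment. Suppose $U$ is real analytic and $\nabla U$ is parallel to an entire vector field, as happens for polynomial potentials, Gaussian mixtures and logistic posteriors. Then the SLLN holds for $(Z_t)$ if and only if the law of $Z_t$ converges in total variation from almost every starting point, and if and only if the only polynomials conserved by $(Z_t)$ are functions of the speed. In particular, refreshment is unnecessary whenever the Hessian of $U$ has distinct positive eigenvalues at one local minimum. A Gaussian target is sampled correctly if and only if its covariance matrix has distinct eigenvalues. The SLLN also holds for almost every smooth $U$. The proofs rest on the intersection of two completed $\sigma$-fields, generated by the lines travelled before and after a bounce.

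**1. The problem.** Let $d\ge2$ and let $U:\mathbb R^d\to\mathbb R$ be smooth, with $\int e^{-U}dx<\infty$ and $\nabla U\ne0$ a.e. Let $P$ be the probability on $\Omega=\mathbb R^d\times S^{d-1}$ proportional to $e^{-U(x)}dx\,dv$. Put $O=\{\nabla U\neq0\}$ and

$$\phi_t(x,v)=(x+tv,v),\qquad \rho(x,v)=(x,R(x)v),\qquad R=I-2\,\frac{\nabla U\,\nabla U^T}{|\nabla U|^2}\ \text{ on }O.$$

The *bouncy particle sampler without refreshment* is the Markov process $(Z_t)$ which follows the flow $\phi_t$ and jumps from $z=(x,v)$ to $\rho(z)$ at rate $\lambda(z)=(v\cdot\nabla U(x))^+$. It admits $P$ as a stationary distribution. Writing $\mathbb P$ for its law when $Z_0\sim P$, we ask for which $U$ one has

$$(1)\qquad \frac1t\int_0^t\varphi(Z_s)\,ds\to\int\varphi\,dP\qquad\mathbb P\text{-a.s., for all }\varphi\in L_1(P).$$

**2. Motivations.** The question comes from Monte Carlo practice. Its answer passes through $\sigma$-fields and billiards.

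2.1. *Refreshment.* The sampler is due to Peters and de With [19]. Bouchard-Côté, Vollmer and Doucet [9] observed that (1) fails for the standard normal law. They restored it by *refreshment*, that is, by redrawing $v$ at the times of a Poisson process. The later convergence theory assumes a positive refreshment rate; see [12, 13] and the recent survey [5]. An alternative is to randomize the bounces [17].

For the zigzag process, Bierkens, Roberts and Zitt [6] proved that refreshment is unnecessary under mild conditions, and presented this as a possible advantage over the bouncy sampler. For the latter, the question has remained open. We know of no target in dimension $d\ge2$ for which (1) had been proved.

2.2. *Two $\sigma$-fields.* Let $L(z)$ be the oriented line through $x$ with direction $v$, and let $L'=L\circ\rho$. With $\mathcal N$ the class of Borel sets of $P$-measure 0 or 1, and $\overline{\mathcal G}=\sigma(\mathcal G\cup\mathcal N)$, define

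$$\mathcal D=\overline{\sigma(L)}\cap\overline{\sigma(L')}.$$

Berti, Pratelli and Rigo [4] showed that the Gibbs sampler for a pair of random variables obeys the SLLN exactly when such an intersection is trivial. They also showed that the intersection is atomic when the joint law has a density with respect to a product measure. We borrow their idea of discarding the dynamics and studying only the two $\sigma$-fields.

The gain is considerable. The process $(Z_t)$ moves only forward and bounces only uphill. The Gibbs sampler for $(L,L')$ instead slides freely, in both directions, along $L$ and then along $L'$. Still, $\mathcal D=\mathcal N$ implies (1).

The sufficient conditions of [4] do not apply, because the law of $(L,L')$ is singular: it is carried by a set of dimension $2d-1$ in a space of dimension $4d-4$. We shall use algebraic geometry in their place.

2.3. *Conserved quantities.* Call *integral* a real polynomial $G$ on $\mathbb R^d\times\mathbb R^d$ such that

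$$G\circ\phi_t=G\quad\text{for all }t\qquad\text{and}\qquad G\circ\rho=G.$$

Thus $G$ is conserved by the billiards in all level sets of $U$ at once. Polynomials in $|v|^2$ are the *trivial* integrals. The parts of an integral which are homogeneous in $v$ are again integrals. Hence, if a nontrivial integral exists, some integral is nonconstant on $\Omega$, and this rules out (1).

Our main result is the converse, under the condition

$$(2)\qquad \begin{gathered}U\text{ is real analytic and }W\wedge\nabla U=0\text{ on }\mathbb R^d,\\ \text{for some entire }W:\mathbb C^d\to\mathbb C^d,\ W\not\equiv0,\text{ which is real on }\mathbb R^d.\end{gathered}$$

Condition (2) holds whenever $U$ is real analytic and $\nabla U$ extends meromorphically to $\mathbb C^d$. This covers polynomial potentials, Student laws, finite Gaussian mixtures, and logistic or probit regression with a Gaussian prior.

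Some of the tools have well known precedents. Lie brackets are standard for processes which switch between vector fields [2, 3]. Producing algebraic leaves from chains of algebraic curves is an idea from algebraic geometry; see, for example, [10]. Polynomial integrals of a single planar billiard are studied in [15], and a related rigidity property of families of conics in [21]. Those two papers are not used below.

Section 3 concerns $\mathcal D$ and the integrals; its main results are Theorems 3.1, 3.5, 3.6 and 3.7. Section 4 returns to the sampler, with Theorems 4.2 and 4.3 and Corollary 4.4.

**3. General results.** There are three subsections, and the examples are gathered in the third. Theorem 3.1, Lemma 3.4 and Theorem 3.6 do not require $e^{-U}$ to be integrable.

3.1. *Integrals and Lie brackets.* On $M=O\times\mathbb R^d$, consider the vector fields

$$X=v\cdot\partial_x,\qquad \tilde X=\rho_*X=(Rv)\cdot\partial_x+\big((\partial_{Rv}R)Rv\big)\cdot\partial_v .$$

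Their flows are $\phi_t$ and $\rho\phi_t\rho$, the two sliding moves of Section 2.2. Let $\mathfrak g$ be the Lie algebra they generate. Its *rank* at $z$ is the dimension of $\{V(z):V\in\mathfrak g\}$, and $r$ denotes the maximal rank.

In a bracket of length $k$, the coefficients of $\partial_x$ and $\partial_v$ are homogeneous polynomials in $v$, of degrees $k$ and $k+1$ respectively. Every integral is annihilated by $\mathfrak g$. In particular, $r\le 2d-1$.

We shall use the following classical facts. A function is *Nash* if it is real analytic and algebraic over the field of rational functions. Compositions and local inverses of Nash maps are Nash [7].

(A) A holomorphic function $f(y,y')$ on a product of polydiscs, rational in $y$ for each $y'$ and in $y'$ for each $y$, is rational (Hurwitz; see [8]).

(B) If a system of polynomial equations $p(x,w)=0$ has an analytic solution $w(x)$ near $x_0$, it has a Nash solution agreeing with $w$ at $x_0$ to any prescribed order (Artin [1]; see also [7]).

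(C) The rank of a Lie algebra of analytic vector fields is constant along the integral curves of its elements [18].

(D) Suppose some vector fields on an $m$-dimensional manifold generate a Lie algebra of rank $m$ at $z$. Then, for suitable $Y_1,\dots,Y_m$ among them, $t\mapsto e^{t_mY_m}\cdots e^{t_1Y_1}z$ has rank $m$ at some arbitrarily small $t$ [16].

(E) In the complement of an algebraic subset of codimension 2 of a complex projective manifold, every closed analytic hypersurface is algebraic (Remmert–Stein and Chow; see [11]).

THEOREM 3.1. *Let $U$ be real analytic and not a function of a single linear form. Then the maximal number of algebraically independent integrals is $2d-r$. In particular, $r=2d-1$ if and only if every integral is trivial.*

PROOF. There are at most $2d-r$ independent integrals, since $\mathfrak g$ annihilates them. We construct that many. Write $H=\nabla^2U$ and

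$$T=\{(x,v)\in M: v\cdot\nabla U(x)=0,\ v\cdot H(x)v\neq0\}.$$

If $T$ were empty, the level sets of $U$ in $O$ would be flat. By analyticity $U$ would be constant on whole hyperplanes, necessarily parallel ones, contrary to the assumption. So $T$ is a nonempty hypersurface. It is fixed pointwise by $\rho$, and it is transverse to $X$ because $X(v\cdot\nabla U)=v\cdot Hv$. This has two consequences:

(3) every open dense subset of $M$ which is locally invariant under $\phi_t$ meets $T$;

(4) if $XG=\tilde XG=0$ near a point of $T$, then $G\circ\rho=G$ near that point.

For (4), note that $G\circ\rho-G$ is annihilated by $X$ and vanishes on $T$.

*Step 1: the span of $\mathfrak g$ has a rational basis.* Let $\mathbb K$ be the field of quotients of real analytic functions on $\mathbb R^d$. We first claim that $f\in\mathbb K(v)$ is rational in $(x,v)$ if it is homogeneous in $v$ and $Xf=0$.

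Dividing by a power of $v_d$, we may take $f$ of degree 0. Locally, $f$ is then an analytic function of the line through $x$ with direction $v$. Describe this line by its intersections $(y,a)$ and $(y',b)$ with two nearby hyperplanes $x_d=a$ and $x_d=b$. The value of $f$ on the line is

$$f\big((y,a),(y'-y,b-a)\big)=f\big((y',b),(y'-y,b-a)\big).$$

The left side is rational in $y'$ and the right side is rational in $y$. The identity persists in a complex neighborhood, so (A) proves the claim.

Let $\mathcal V$ be the $\mathbb K(v)$-span of $\mathfrak g$. It has dimension $r$ and is closed under brackets. Use the coordinates

$$\xi=(\tau,\ x_1-\tau v_1,\dots,x_{d-1}-\tau v_{d-1},\ v),\qquad\tau=x_d/v_d,$$

in which $X=\partial_\tau$. The reduced echelon basis of $\mathcal V$ consists of $V_1=\partial_\tau$ and of fields

$$V_i=\partial_{\xi_{p(i)}}+\sum_{j\text{ nonpivot}}f_{ij}\,\partial_{\xi_j},\qquad i=2,\dots,r .$$

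The bracket $[X,V_i]$ lies in $\mathcal V$ and has no pivot component, so $Xf_{ij}=0$. Since the echelon basis is unique and $\mathcal V$ is invariant under dilations of $v$, each $f_{ij}$ is homogeneous in $v$. By the claim, the $V_i$ are rational.

Let $M_0\subset\{v_d\ne0\}$ be the Zariski open set where the $f_{ij}$ are regular. It is invariant under $\phi_t$, and on it the $V_i$ define a foliation of dimension $r$. Call *local integral* an analytic germ on $M_0$ annihilated by the $V_i$.

*Step 2: the admissible mirrors form an algebraic set.* The equations $V_iG=0$ express every derivative of a local integral through its derivatives $\partial^\alpha G$ in the nonpivot coordinates. Hence, for $w\in\mathbb R^d$,

$$(w\cdot\partial_v)^kG(x,v)=\sum_\alpha c_{k\alpha}(x,v,w)\,\partial^\alpha G(x,v),$$

where the $c_{k\alpha}$ are rational, regular on $M_0\times\mathbb R^d$, and independent of $G$. By Frobenius' theorem, any finitely many $\partial^\alpha G$ can be prescribed at a given point. Therefore the condition

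$$(5)\qquad s\mapsto G(x,v+sw)\text{ is even, for every local integral }G\text{ at }(x,v)$$

holds if and only if $c_{k\alpha}(x,v,w)=0$ for all odd $k$ and all $\alpha$. By (4), it holds for $w=\nabla U(x)$ and $(x,v)\in T\cap M_0$. The latter set is open in $T$, and nonempty by (3).

In the numerators of the $c_{k\alpha}$ with $k$ odd, substitute $v=|w|^2\eta-(\eta\cdot w)w$. Equate to zero the coefficients of all monomials in $\eta$. This gives a polynomial system $p(x,w)=0$, which is equivalent to a finite one. By analytic continuation, $w=\nabla U(x)$ solves it for all $x$. Conversely, if $p(x,w)=0$ and $w\neq0$, then (5) holds at every $(x,v)\in M_0$ with $v\perp w$.

*Step 3: the leaves are algebraic.* By (C) and (3), there is $z_0=(x_0,v_0)\in T\cap M_0$ at which $\mathfrak g$ has rank $r$. By (B), the system $p=0$ has a Nash solution $w(x)$ agreeing with $\nabla U$ at $x_0$ to high order. Define $\rho'$ and $X'=\rho'_*X$ with $w$ in place of $\nabla U$. If the order is high enough, $X$ and $X'$ generate a Lie algebra of rank at least $r$ at $z_0$. By Step 2, $G\circ\rho'=G$ near $z_0$ for each local integral $G$. So $X'$ is tangent to the foliation.

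Apply (D) to $X$ and $X'$ on the leaf through $z_0$. Let $\Sigma$ be an affine subspace through $z_0$ complementary to that leaf, and put

$$\Psi(t,z)=e^{t_rY_r}\cdots e^{t_1Y_1}z,\qquad t\in\mathbb R^r,\ z\in\Sigma .$$

This map is Nash, because the flows $\phi_t$ and $\rho'\phi_t\rho'$ are. It keeps each $z$ in its own leaf, and it has rank $r$ in $t$ at some point $(t^0,z_0)$. Hence it is a local diffeomorphism there. The $\Sigma$-component of its inverse supplies $2d-r$ independent local integrals which are Nash.

Let $G$ be one of them, with minimal equation $G^m+a_1G^{m-1}+\dots+a_m=0$ over $\mathbb R(x,v)$. Applying $V_i$ gives an equation of lower degree, so $V_ia_j=0$ for all $i,j$. Thus the rational functions annihilated by $\mathcal V$ form a field of transcendence degree at least $2d-r$.

*Step 4: from rational functions to polynomials.* Let $f=A/B\neq0$ belong to this field, with $A,B$ coprime polynomials. Since $Xf=0$, the polynomial $A$ divides $XA$. But $X$ lowers the degree in $x$, so $XA=0$. Likewise $XB=0$.

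By (3) and (4), $f\circ\rho=f$ on an open set, and hence in $\mathbb K(v)$. Now $A$ and $B$ remain coprime in $\mathbb K[v]$, and $\rho$ acts on this ring as an involutive $\mathbb K$-automorphism. Hence $A\circ\rho=cA$ and $B\circ\rho=cB$, with $c\in\mathbb K$ and $c^2=1$. So $f^2$ is the quotient of the integrals $A^2$ and $B^2$. This proves the first assertion.

Finally, if $r=2d-1$, each integral satisfies $dG\wedge d|v|^2=0$. It is then constant on the connected sets $\{|v|=c\}$, and so it is trivial. The converse follows from the first assertion. $\square$

3.2. *Conditions for $\mathcal D=\mathcal N$.* Let $\Omega^*$ be the open subset of $\Omega\cap M$ on which $\mathfrak g$ has rank $2d-1=\dim\Omega$.

LEMMA 3.2. *Each bounded $\mathcal D$-measurable function agrees a.e. on $\Omega^*$ with a locally constant function. Moreover, $\mathcal D=\mathcal N$ provided that, for almost all $x$,*

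$$(6)\qquad\{v:(x,v)\in\Omega^*\}\text{ contains a connected set of full measure in }S^{d-1}.$$

PROOF. Let $g$ be such a function. Both $g$ and $g\circ\rho$ are a.e. functions of $L$. Thus, in the sense of distributions, $Xg=0$ on $\Omega$ and $\tilde Xg=0$ on $\Omega\cap M$. All brackets then annihilate $g$, so $dg=0$ on $\Omega^*$.

Under (6), it follows that $g(x,v)=\gamma(x)$ a.e., for some function $\gamma$. Then $Xg=0$ forces $\nabla\gamma=0$. $\square$

The next result replaces the atomicity theorem of [4] in our singular setting.

COROLLARY 3.3. *Let $U$ be real analytic. Then $P$ is atomic on $\mathcal D$ if every integral is trivial, and nonatomic on $\mathcal D$ otherwise.*

PROOF. Since $e^{-U}$ is integrable, $U$ is not a function of a single linear form. If every integral is trivial, Theorem 3.1, analyticity and homogeneity give $P(\Omega^*)=1$. The set $\Omega^*$ has countably many components, and Lemma 3.2 applies. Otherwise, some integral is nonconstant on $\Omega$. It is $\mathcal D$-measurable and all its level sets are null. $\square$

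It remains to show that there is only one atom. Call *minors* the minors of order $2d-1$ of the matrix whose rows are the coefficient vectors of the iterated brackets of $X$ and $\tilde X$. They are homogeneous polynomials in $v$, and $\Omega^*$ is the set where they do not all vanish. Under (2), their coefficients belong to the field $\mathbb M$ of meromorphic functions on $\mathbb C^d$.

LEMMA 3.4. *Suppose (2) holds, $U$ is not a function of a single linear form, and every integral is trivial. Then each irreducible common factor of the minors in $\mathbb M[v]$ divides $v\cdot v$.*

PROOF. Let $J\subset\mathbb M[v]$ be the ideal generated by the minors. It is nonzero by Theorem 3.1. The minors are the coefficients of the multivectors $\Xi=Y_1\wedge\dots\wedge Y_{2d-1}$, where the $Y_i$ are iterated brackets. The linear span of these multivectors is stable under the Lie derivative along $X$ and under $\rho_*$. The Jacobian matrices of $X$ and $\rho$ have entries in $\mathbb M[v]$. Hence $XJ\subset J$ and $J\circ\rho=J$.

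Let $f$ be an irreducible common factor, and $f^e$ its highest power dividing all of $J$. Take $h=f^eq\in J$ with $q$ not divisible by $f$. Since $f^e$ divides $Xh$, we see that $f$ divides $Xf$.

Let $F$ be the product of the distinct irreducible common factors, and assume it has positive degree in $v$. It is homogeneous in $v$, and

$$XF=(a\cdot v)F\ \text{ with }a\in\mathbb M^d,\qquad F\circ\rho=\pm F.$$

Let $Z\subset\mathbb C^d\times\mathbb P^{d-1}$ be the union of those components of the zero divisor of $F$ which do not lie over a hypersurface of $\mathbb C^d$. On a dense subset of $Z$, the first identity shows that the line through $x$ with direction $v$ stays in $Z$ for small complex times. Since $Z$ is closed and analytic, it is a union of whole lines. It therefore defines a closed analytic hypersurface in the manifold of affine lines of $\mathbb C^d$.

That manifold is the Grassmannian of lines in $\mathbb P^d$, of dimension $2d-2$, with the lines at infinity removed. These form a subvariety of dimension $2d-4$. By (E), $Z$ is algebraic.

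Let $G\in\mathbb C[x,v]$ be a squarefree equation of $Z$, homogeneous in $v$. Then $G$ divides $XG$, so $XG=0$. For generic $x$, the polynomials $F(x,\cdot)$ and $G(x,\cdot)$ are squarefree and have the same zeros. Thus $F=\kappa G$ with $\kappa\in\mathbb M$, and $G\circ\rho=\pm G$. The real and imaginary parts of $G^2$ are then integrals, so $G^2$ is a constant multiple of a power of $v\cdot v$. $\square$

We also need a remark on specialization. Among tuples $(q_1,\dots,q_s)$ of homogeneous polynomials in $v$ of given degrees, those with a nonconstant common factor form a Zariski closed set, by elimination. So a tuple which is coprime over a field of functions stays coprime wherever a certain nonzero element of that field is defined and nonzero. For a coprime tuple of complex polynomials, the common zeros on $S^{d-1}$ form an algebraic set of codimension at least 2. Its complement is connected and has full measure.

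THEOREM 3.5. *Under (2), $\mathcal D=\mathcal N$ if and only if every integral is trivial.*

PROOF. Necessity follows from Corollary 3.3. Conversely, choose finitely many minors $h_i$ generating $J$, and write $h_i=Fq_i$ with the $q_i$ coprime. By Lemma 3.4, for almost all real $x$ the polynomial $F(x,\cdot)$ has no zero on $S^{d-1}$. A nonzero element of $\mathbb M$ is finite and nonzero a.e. on $\mathbb R^d$. Hence the remark above gives (6) for almost all $x$, and Lemma 3.2 applies. $\square$

The absence of integrals can be checked by differentiation. Define

$$U_0=U,\qquad U_{k+1}=\nabla U\cdot\nabla U_k.$$

By an *isolated mode* we mean a local minimum of $U$ which is an isolated critical point.

THEOREM 3.6. *Let $U$ be real analytic, with an isolated mode $x_0$. If the vectors $\nabla U_k(x)$, $k\ge0$, span $\mathbb R^d$ for some $x$, then every integral is trivial.*

PROOF. Let $G$ be an integral, homogeneous of degree $m$ in $v$. Fix a unit vector $e$, and minimize $U(x)-\epsilon\, e\cdot x$ on a small ball around $x_0$. As $\epsilon\downarrow0$, this yields points tending to $x_0$ at which $\nabla U=\epsilon e$. Hence $G(x_0,\cdot)$ is invariant under all reflections, and so it is a multiple of $|v|^m$. Subtracting a trivial integral, we may assume $G(x_0,\cdot)=0$. We must show that $G=0$.

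If not, expand

$$g_t(x,v):=G(x,v+t\nabla U(x))=t^N\Gamma_0+t^{N-1}\Gamma_1+\cdots,\qquad\Gamma_0\not\equiv0 .$$

The equation $XG=0$ becomes $(X+tY-t^2E)g_t=0$, where

$$Y=\nabla U\cdot\partial_x-(Hv)\cdot\partial_v,\qquad E=(H\nabla U)\cdot\partial_v .$$

The two highest powers of $t$ give $E\Gamma_0=0$ and $Y\Gamma_0=E\Gamma_1$.

Put $\theta=v\cdot\nabla U/|\nabla U|^2$. Since $G\circ\rho=G$, the polynomial $g_t$ is even in $t+\theta$. Therefore $\Gamma_1=N\theta\Gamma_0$. As $E\theta=Y\log|\nabla U|$, the function $\Gamma=|\nabla U|^{-N}\Gamma_0$ satisfies $Y\Gamma=0$ on $M$.

Let $D_k=\nabla U_k\cdot\partial_v$. The leading coefficient $\Gamma_0$ is unchanged when a multiple of $\nabla U$ is added to $v$, so $D_0\Gamma=0$. A direct computation gives $[Y,D_k]=D_{k+1}$. Hence $D_k\Gamma=0$ for all $k$. By the spanning assumption and analyticity, $\Gamma_0$ does not depend on $v$.

But $\Gamma_0$ is homogeneous of degree $m-N$ in $v$. So $N=m$ and $\Gamma(x)=G(x,\nabla U/|\nabla U|)$. The equation $Y\Gamma=0$ now says that $\Gamma$ is constant along gradient curves. The descending curves which start near $x_0$ converge to $x_0$, where $G(x_0,\cdot)=0$. Thus $\Gamma_0$ vanishes near $x_0$, and hence everywhere. This is a contradiction. $\square$

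The spanning assumption holds if $A=H(x_0)$ has distinct positive eigenvalues. Indeed, with $y=x-x_0$, induction gives $\nabla U_k=2^kA^{k+1}y+O(|y|^2)$. Moreover $\det(Ay,\dots,A^dy)\not\equiv0$, by Vandermonde's formula.

The polynomial case also settles the typical smooth case.

THEOREM 3.7. *There is $k=k(d)$ with the following property. For every smooth $U$ with $\int e^{-U}dx<\infty$, and Lebesgue almost every polynomial $Q$ of degree at most $k$, the potential $U+e^{-|x|^2}Q$ has a.e. nonzero gradient and satisfies $\mathcal D=\mathcal N$.*

PROOF. After multiplication by powers of $|\nabla U|^2$, the minors are universal polynomials in $v$ and in indeterminates $u=(u_\alpha)$ standing for the derivatives of $U$. Let $F(u,v)$ be their greatest common divisor in $\mathbb R[u,v]$, and $m$ its degree in $v$.

Substitute for $u$ the derivatives $u(x)$ of a polynomial potential having a mode with distinct positive Hessian eigenvalues. By Theorems 3.6 and 3.1, the minors are not all zero. By Lemma 3.4, the real polynomial $F(u(x),\cdot)$ is a multiple of $|v|^m$, for almost all and hence for all $x$. Every finite jet at the origin belongs to such a potential, as one sees by placing the mode elsewhere and interpolating. Therefore $F=\kappa(u)|v|^m$.

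Choose finitely many minors with greatest common divisor $F$, and apply the remark on specialization to their quotients by $F$. We obtain a nonzero polynomial $\Delta(u)$, which we may take divisible by $\kappa$ and by $|\nabla U|^2$, such that (6) holds at each $x$ with $\Delta(u(x))\neq0$.

Let $k$ be the highest order of a derivative occurring in $\Delta$. For fixed $x$, the $k$-jet of $U+e^{-|x|^2}Q$ at $x$ is an affine bijective function of $Q$. By Fubini's theorem, for almost all $Q$ one has $\Delta\neq0$ at almost all $x$. Lemma 3.2 completes the proof. $\square$

3.3. *Examples.*

EXAMPLE 3.8. Let $U(x)=x\cdot Ax/2$ with $A$ positive definite. If $A$ has distinct eigenvalues, every integral is trivial by Theorem 3.6. If $e_1,e_2$ are orthonormal eigenvectors with the same eigenvalue, then $(x\cdot e_1)(v\cdot e_2)-(x\cdot e_2)(v\cdot e_1)$ is a nontrivial integral.

The obstruction found in [9] is sometimes described as affecting all elliptically symmetric targets; see the Introduction of [6]. For Gaussian targets and the Euclidean reflection $R$, it occurs only when two eigenvalues coincide.

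EXAMPLE 3.9. Let $d=2$ and let $U$ be real analytic, with an isolated mode $x_0$. *A nontrivial integral exists if and only if $U$ is invariant under rotations about $x_0$.*

If $U$ is invariant, the angular momentum about $x_0$ is an integral. Conversely, if a nontrivial integral exists, Theorem 3.6 shows that $\nabla U_1=2H\nabla U$ is everywhere parallel to $\nabla U$. The gradient curves are then straight, and those near $x_0$ end at $x_0$. Thus $(x-x_0)\wedge\nabla U=0$ near $x_0$, and so everywhere.

EXAMPLE 3.10. Let $U(x)=\sum_ip(x_i)$, where $p$ is a polynomial of even degree at least 4 with positive leading coefficient. There are finitely many critical points, so there is an isolated mode. Also $U_k=\sum_ip_k(x_i)$, where $p_0=p$ and $p_{k+1}=p'p_k'$. The degrees of the $p_k$ increase strictly, so $\det(p_k'(x_i))_{0\le k<d,\,1\le i\le d}\not\equiv0$. Every integral is therefore trivial, although the Hessian at a global minimum may be scalar.

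One might guess that integrals always come from continuous symmetries of $U$. The octonionic Hopf fibration (see [14]) shows otherwise.

EXAMPLE 3.17 of [4] shows that full support does not force a trivial intersection. The next two examples are in the same spirit.

EXAMPLE 3.11. Let $d=16$, and let $S_0,\dots,S_8$ be the symmetric matrices defining the octonionic Hopf map. They satisfy $S_iS_j+S_jS_i=2\delta_{ij}I$ and generate the full matrix algebra. The forms $q_i(x)=x\cdot S_ix$ satisfy $\sum_iq_i^2=|x|^4$. Take distinct $c_i>0$ and put

$$U=\sum_ic_iq_i^2,\qquad G(x,v)=|x|^2|v|^2-\sum_i(S_ix\cdot v)^2 .$$

Differentiating $\sum_iq_i(v)^2=|v|^4$ in the direction $x$ gives $XG=0$. The vectors $S_ix/|x|$ are orthonormal and their span contains $\nabla U$. Hence $G\circ\rho=G$, and $G$ is a nontrivial integral.

On the other hand, an isometry preserving $U$ fixes the origin. Since

$$\nabla U\cdot\nabla\sum_ia_iq_i^2=16|x|^2\sum_ic_ia_iq_i^2,$$

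it preserves each $\sum_ic_i^kq_i^2$, and so each $q_i^2$. It therefore conjugates each $S_i$ to $\pm S_i$. There are only finitely many such isometries.

EXAMPLE 3.12. Let $U$ be smooth, equal near the origin to a positive quadratic form with distinct eigenvalues, and equal to $|x|^2$ for $|x|\ge1$. Every integral of $U$ is an integral of that quadratic form, and so it is trivial. Yet the event that $L$ misses the unit ball is invariant under $\phi_t$ and $\rho$, and its probability lies strictly between 0 and 1. Thus (2) cannot be replaced by mere smoothness in Theorem 3.5.

**4. The bouncy particle sampler.** Since the speed is 1 and $\lambda$ is locally bounded, $(Z_t)$ does not explode. Let $K_t$ be its transition kernel.

We recall why $P$ is stationary. A path on $[0,t]$, with starting point $z=(x,v)$ and bounce times $t_1,\dots,t_k$, has density proportional to

$$e^{-U(x)}\prod_i\lambda(Z_{t_i-})\,\exp\Big(-\int_0^t\lambda(Z_s)\,ds\Big)$$

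with respect to $dz\,dt_1\cdots dt_k$. Reversing time and velocity preserves this reference measure. It also preserves the density, because $\lambda(x,v)-\lambda(x,-v)=v\cdot\nabla U$ and $\lambda(x,-Rv)=\lambda(x,v)$.

LEMMA 4.1. *If $\mathcal D=\mathcal N$, then (1) holds.*

PROOF. Every shift-invariant event of a stationary Markov process is a.s. of the form $\{Z_0\in A\}$, where $I_A(Z_t)=I_A(Z_0)$ a.s. for each $t$. By the ergodic theorem, it suffices to show that such an $A$ belongs to $\mathcal D$.

From every starting point, the probability of no bounce in $[0,t]$ is positive. Hence $I_A\circ\phi_t=I_A$ a.e. for each $t>0$. By Fubini's theorem, $A\in\overline{\sigma(L)}$.

Next consider paths with exactly one bounce. They give $I_A(\phi_{t-s}\rho\phi_sz)=I_A(z)$ for almost all $(z,s,t)$ such that $0<s<t$ and $\lambda(\phi_sz)>0$. Thus $I_A\circ\rho=I_A$ a.e. on $\{v\cdot\nabla U>0\}$. The map $\rho$ exchanges this set with $\{v\cdot\nabla U<0\}$, and the rest of $\Omega$ is null. So $I_A=I_A\circ\rho$ a.e., and $A\in\overline{\sigma(L')}$. $\square$

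THEOREM 4.2. *Under (2),*

$$\text{condition (1) holds}\quad\Leftrightarrow\quad\mathcal D=\mathcal N\quad\Leftrightarrow\quad\text{every integral is trivial}.$$

PROOF. Integrals are constant along trajectories, so (1) forces them to be trivial. The other implications are Theorem 3.5 and Lemma 4.1. $\square$

For convergence in total variation, we use a theorem of Pichór and Rudnicki [20]. It concerns a strongly continuous Markov semigroup on $L_1$ which has a unique invariant density, positive a.e. If one of its operators dominates a nonzero nonnegative integral operator, then the semigroup carries every density to the invariant one, in $L_1$ as $t\to\infty$.

THEOREM 4.3. *Under (2), the conditions of Theorem 4.2 are equivalent to*

$$(7)\qquad\|K_t(z,\cdot)-P\|_{TV}\to0\qquad\text{for }P\text{-almost all }z.$$

PROOF. If some integral is nonconstant on $\Omega$, then $K_t(z,\cdot)$ is carried by a $P$-null level set, and (7) fails. Suppose now that every integral is trivial.

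We first add time as a coordinate. Consider $\hat U(x,x_0)=U(x)$ on $\mathbb R^{d+1}$, with velocities $(v,v_0)$. Let $\sum_{i\le j}x_0^iG_i(x,v,v_0)$ be an integral of $\hat U$, with $G_j\ne0$. Each $G_i$ is $\rho$-invariant and $XG_j=0$. So $G_j$ is a polynomial in $|v|^2$ and $v_0$.

If $j\ge1$, then $XG_{j-1}=-jv_0G_j$. Fixing $v_0$ and the speed suitably, we obtain a $\rho$-invariant function $f$ on $\Omega$ with $Xf=1$. Then $f(Z_t)=f(Z_0)+t$, which contradicts stationarity. Hence $j=0$.

By Theorem 3.1, the maximal rank for $\hat U$ is $2(d+1)-2=2d$. Rescaling $(v,v_0)$ and $(x_0,v_0)$, we see that it is attained at a point with $|v|=v_0=1$. By (D), for some $k_0$, the map

$$\Psi_k(z;t_0,\dots,t_k)=\big(\phi_{t_k}\rho\cdots\rho\,\phi_{t_0}z,\ t_0+\dots+t_k\big)\in\Omega\times\mathbb R$$

has rank $2d$ in the time variables at some point when $k=k_0$. Appending zero times, the same is true for every $k\ge k_0$.

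We claim that this rank is attained almost everywhere. Stratify the critical set of $U$. Near a stratum of codimension 1, with local equation $h=0$, write $\nabla U=h^ew$ with $w$ analytic and not identically zero on the stratum. Then $R$ extends analytically to the points where $w\neq0$. Hence $R$ extends analytically off a closed set which is a countable union of submanifolds of codimension at least 2.

Each bounce position is a submersive function of $(z,t_0,\dots,t_k)$. So $\Psi_k$ is also analytic off a closed set of this kind. Its domain is therefore connected, and the claim follows.

On the event of exactly $k$ bounces in $[0,t]$, the bounce times have an absolutely continuous law. By the claim and Fubini's theorem, for almost all $(z,t)$ the law of $Z_t$ on this event is absolutely continuous, for every $k\geq k_0$. The singular part of $K_t(z,\cdot)$ thus has mass at most the probability of fewer than $k_0$ bounces before time $t$. For almost all $z$, this probability tends to 0. Indeed, a path with finitely many bounces escapes to infinity, which is a $\mathbb P$-null event by stationarity.

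The semigroup induced by $K_t$ on densities is strongly continuous, because the no-bounce part converges strongly as $t\downarrow0$ and the remaining mass tends to 0. By (1), its only invariant density is that of $P$. We have just seen that $K_t$ has a nonzero absolutely continuous part for some $t$. By [20], $\|\nu K_t-P\|_{TV}\to0$ for every probability $\nu\ll P$. Applying this to the normalized absolutely continuous part of $K_s(z,\cdot)$, with $s$ large, gives (7). $\square$

We collect the consequences.

COROLLARY 4.4.

(i) *Under (2), conditions (1) and (7) hold if the Hessian of $U$ has distinct positive eigenvalues at some local minimum.*

(ii) *For a Gaussian target, (1) and (7) hold if and only if the covariance matrix has distinct eigenvalues.*

(iii) *Under (2), if $d=2$ and $U$ has an isolated mode, (1) and (7) hold if and only if $U$ is not invariant under rotations about that mode.*

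(iv) *For every smooth $U$ with $\int e^{-U}dx<\infty$, condition (1) holds for $U+e^{-|x|^2}Q$, for almost every polynomial $Q$ of degree at most $k(d)$.*

PROOF. For (i)–(iii), combine Theorems 4.2 and 4.3 with Theorem 3.6 and Examples 3.8 and 3.9. For (iv), combine Theorem 3.7 with Lemma 4.1. $\square$

Two remarks delimit these results.

REMARK 4.5 (The exceptional starting points). The null set in (7) cannot be removed. For a centered Gaussian target with diagonal covariance, the set $\{x_1=v_1=0\}$ is absorbing. However, (7) gives convergence in total variation from every initial law $\nu\ll P$.

REMARK 4.6 (What is not proved). If $U$ is real analytic but fails (2), and every integral is trivial, Corollary 3.3 and the proof of Lemma 4.1 show that there are at most countably many ergodic components. We do not know whether there can be more than one. Also, our arguments give no rate of convergence, so refreshment may still be useful for speed, particularly near a symmetric target.
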